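\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Om{\Omega}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\codim}{codim}
\newcommand{\pf}{\par\noindent\textbf{Proof.} }
\newcommand{\done}{\hfill\qed\medskip}

\title{On Eigenvalues of Free Membranes with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove P\'olya's inequality for the Neumann Laplacian on multiply connected
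planar domains, up to a shift of the index that depends only on the topology.
If a bounded Lipschitz domain $\Om$ has $h$ holes, then
$\mu_j|\Om|\le 4\pi j+Ch\log^2(2+j)$ for all $j$, with an absolute constant $C$.
It follows that the semiclassical lower bound holds for Riesz means of every
positive order once $z|\Om|$ exceeds a threshold depending only on $h$ and
the order. The proof rests on a trace formula for a Volterra perturbation of an
indefinite form, parallel transport, and rational approximation.
The conjecture without the shift remains open.
\end{abstract}

\maketitle

\tableofcontents

\section{Free Membranes, Holes, and the Weyl Term}\label{results}

Harrell and Hermi \cite{HH} showed how integral transforms carry sharp
inequalities from one function of the spectrum to another. Raising the order of
a Riesz mean preserves the semiclassical constant. Lowering it does not, as
their interpolation between orders one and zero illustrates. Whether the
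constant nevertheless survives down to order zero is P\'olya's conjecture. Here
we study its Neumann half in the plane, for domains of arbitrary finite connectivity.

Let $\Om\subset\rz^2$ be a bounded Lipschitz domain. A {\em hole} is a bounded
component of $\rz^2\setminus\Om$, and $h$ denotes the number of holes. The
eigenvalues of the free membrane,
\[
\Delta u+\mu u=0\ \text{ in }\Om,\qquad \partial_\nu u=0\ \text{ on }\partial\Om,
\]
repeated according to multiplicity, are $0=\mu_0<\mu_1\le\mu_2\le\dots$. We write
\[
N(z)=\#\{j\ge0:\mu_j<z\},\qquad W=W(z)=\frac{|\Om|\,z}{4\pi}
\]
for the counting function and its Weyl term. The Riesz mean of order $\rho>0$ is
\begin{equation}\label{riesz}
R_\rho(z)=\sum_j(z-\mu_j)_+^\rho=\rho\int_0^z(z-t)^{\rho-1}N(t)\,dt .
\end{equation}
P\'olya's conjecture \cite{Polya}, in its modern form, asserts that $N(z)\ge W(z)$,
or equivalently that $\mu_j|\Om|\le4\pi j$. By \eqref{riesz} it would imply
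\begin{equation}\label{kroger}
R_\rho(z)\ge L^{cl}_{\rho,2}\,|\Om|\,z^{\rho+1},\qquad
L^{cl}_{\rho,2}=\frac1{4\pi(\rho+1)},
\end{equation}
for all $\rho>0$. Kr\"oger \cite{Kroger} (see also \cite{Laptev}) proved
\eqref{kroger} for $\rho\ge1$, together with
\begin{equation}\label{kroger0}
\mu_j|\Om|\le 8\pi j .
\end{equation}

The conjecture is known for tiling domains \cite{Polya,Kellner}, for discs and
sectors \cite{FLPS}, and for circular annuli \cite{DaiSun}. Further estimates
in its direction appear in \cite{HJLW}. The major recent advance is the work of
Tang and Wang \cite{TW}, who proved the Dirichlet inequality for all bounded
simply connected planar domains. Its Neumann companion is the following.

\begin{theorem}[\cite{TWN}, announced in \cite{TW}]\label{known}
If $h=0$, then $N(z)>W(z)$ for all $z>0$.
\end{theorem}

Domains with holes cannot be reduced to this case by bracketing. A slit that
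joins a hole to the outer boundary lowers the Neumann eigenvalues, which is the
wrong direction. Correcting for it costs about as many eigenvalues as there are
wavelengths along the slit, a number that $h$ and $W$ do not control. Our main
result replaces this cost by a squared logarithm per hole.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every bounded Lipschitz domain
$\Om\subset\rz^2$ with $h$ holes satisfies
\begin{equation}\label{main1}
N(z)\ge W-Ch\log^2(2+W)\qquad(z>0)
\end{equation}
and
\begin{equation}\label{main2}
\mu_j|\Om|\le4\pi j+Ch\log^2(2+j)\qquad(j\ge1).
\end{equation}
\end{theorem}

The Lipschitz constants, the perimeter, the diameter, and the sizes and
positions of the holes do not enter. We know of no earlier bound for multiply
connected free membranes that has Weyl's coefficient and a remainder controlled
by the topology. The remainder is so far below the order $\sqrt W$ of the second
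Weyl term that any averaging absorbs it.

\begin{theorem}\label{riesz-thm}
There are absolute constants $c,C>0$ such that, for $0<\rho\le1$ and $W\ge1$,
\[
R_\rho(z)\ge L^{cl}_{\rho,2}|\Om|z^{\rho+1}
+z^\rho\left(c\rho\sqrt W-Ch\log^2(2+W)\right).
\]
In particular, for $h\ge1$, \eqref{kroger} holds whenever$W\ge C(h/\rho)^2\log^4(2+h/\rho)$.
\end{theorem}

\par\noindent\textbf{Remarks.}

1. For a fixed Lipschitz domain, \eqref{kroger} holds at large $z$ by the
two-term asymptotics of Frank and Larson \cite{FL}. The point of
Theorem \ref{riesz-thm} is that the threshold is the same for all domains with $h$ holes.

2. Theorem \ref{main} falls short of P\'olya's conjecture when $h\ge1$. It shows
that the conjecture can fail by at most $Ch\log^2(2+j)$ in the index.

3. We do not use Theorem \ref{known}, and our proof recovers its non-strict
form. The idea of unitary transport generated by a shift operator is taken
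from \cite{TW}. Section \ref{remarks} says more about what is borrowed.
\medskip

The plan is as follows. In Section \ref{volterra} we cut the domain into $O(h)$
simple pieces and represent the membrane on them by a single operator whose
total phase is exactly the Weyl term. The representation is accurate to a high
order after a few linear conditions are imposed at each cut.
Section \ref{bounds} deduces the two theorems, and Section \ref{remarks}
closes with a conjecture. Inner products are linear in the second variable,
and $c,C$ denote positive absolute constants that may change from line to line.

\section{A Volterra Operator for the Free Membrane}\label{volterra}

\subsection{Counting from determinants}

If $M$ is an invertible matrix with $\im M\ge0$, let $\Phi(M)$ be the sum of the
arguments, taken in $[0,\pi]$, of its eigenvalues. This is a continuous branch
of $\arg\det M$. We need two of its properties.

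First, if the compression $M_V$ of $M$ to a subspace $V$ is invertible, then
\begin{equation}\label{schur}
\Phi(M)\le\Phi(M_V)+\pi\codim V .
\end{equation}
By continuity we may assume $\im M>0$. The Schur complement $M'$ of $M_V$ then
has $\im M'>0$, since its inverse is a compression of $M^{-1}$. The identity
$\Phi(M)=\Phi(M_V)+\Phi(M')$ holds modulo $2\pi$ on the convex set
$\{\im M>0\}$ and holds exactly at $M=i$. Hence it holds throughout, and \eqref{schur} follows.

Second, $\Phi(G^*MG)=\Phi(M)$ for invertible $G$, because the general linear
group is connected. Thus $\Phi$ depends only on the sesquilinear form of $M$,
and may be computed in any inner product. If $M=A+iB$ with $A\ge a>0$ and $B\ge0$, then
\begin{equation}\label{arctan}
\Phi(M)=\tr\arctan\left(A^{-1/2}BA^{-1/2}\right)\le a^{-1}\tr B .
\end{equation}

\begin{lemma}\label{count}
Let $J=1\oplus(-1)$ on a separable Hilbert space $\mathfrak H_+\oplus\mathfrak H_-$.
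Let $K$ be a Hilbert--Schmidt operator such that $JK$ is quasinilpotent and
$K+K^*$ is nonnegative and trace class. Put $T=J+\frac i2K$. Suppose that for
each finite-dimensional $\mathfrak E_+\subset\mathfrak H_+$ there is a
finite-dimensional $V\subset\mathfrak E_+\oplus\mathfrak H_-$ with
\[
\dim V\ge\dim\mathfrak E_+-\nu,\qquad \re T_V>0,\qquad \Phi(T_V)\le\theta .
\]
Then $\frac14\tr J(K+K^*)\le\pi\nu+\theta$.
\end{lemma}

\pf Fix orthonormal bases of $\mathfrak H_\pm$. Let $\mathfrak E_+$ be spanned by
the first $l$ basis vectors of $\mathfrak H_+$, and take the corresponding $V$.
Let $\mathfrak E_-$ be spanned by the first $l$ basis vectors of $\mathfrak H_-$
and the second components of the vectors in $V$. The compression $K_l$ of $K$ to
$\mathfrak E_+\oplus\mathfrak E_-$ tends to $K$ in Hilbert--Schmidt norm.

The regularized determinant is continuous in that norm, and equals $1$ for a
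quasinilpotent operator \cite[Ch.~9]{Simon}. Therefore
\[
\det\left(1+\tfrac{is}2JK_l\right)=(1+o(1))\exp\left(\tfrac{is}2\tr JK_l\right)
\]
uniformly for $0\le s\le1$. Following $\Phi(J+\frac{is}2K_l)$ from $s=0$ to $s=1$ gives
\[
\Phi\left(J+\tfrac i2K_l\right)=\pi\dim\mathfrak E_-+\tfrac14\tr J(K+K^*)+o(1).
\]
By \eqref{schur}, the left side is at most $\theta+\pi(\dim\mathfrak E_-+\nu)$.
Let $l\to\infty$. \done

\subsection{Pieces from vertical cuts}

For the rest of Section \ref{volterra}, $\Om$ is a polygonal Lipschitz domain
with $h$ holes whose vertices have distinct abscissae. A {\em tip} is a
reentrant vertex at which the abscissa $x$ has a local extremum along
$\partial\Om$. The {\em cut} through a tip is the maximal vertical segment
$I\subset\overline\Om$ containing it. The tip divides $I$ into a lower part
$I_1$ and an upper part $I_2$.

Cutting $\Om$ along $I$ creates three new sides, which we call {\em ports}.
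They are $I_1$ and $I_2$ on the side where the two edges meet at the tip, and
$I$ on the other side. A port is an {\em entrance} if the adjacent part of $\Om$
lies to its right, and an {\em exit} otherwise.

\begin{lemma}\label{cuts}
There are $n\le8h$ cuts that divide $\Om$ into simple polygons, each having at
most one entrance and at most one exit. If a polygon has both, its entrance has
the smaller abscissa.
\end{lemma}

\pf Assume $h\ge1$, since otherwise no cut is needed. Collapse each maximal
vertical segment of $\overline\Om$ to a point. The result is a finite connected
graph, the Reeb graph of $x$, with $h$ independent cycles. Its vertices have
degree one or three, those of degree three correspond to the tips, and $x$ is
strictly monotone on each edge.

Remove all hanging trees. If $h\ge2$, there remain $2h-2$ branch points joined
by $3h-3$ arcs, and we mark the branch points. If $h=1$, there remains a cycle.
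We mark a point of it where $x$ is least, and regard the rest as one arc. An
interior local extremum of $x$ on an arc always corresponds to a tip.

Call an end of an arc a {\em left end} if $x$ increases on entering the arc
from it, and a {\em right end} otherwise. Call the arc {\em good} if it has a
left end $a$ and a right end $b$ with $x(a)<x(b)$. There are three kinds of arcs
that are not good.
\begin{itemize}
\item[(i)] If there are two left ends, marking a maximum point of $x$ gives two good arcs.
\item[(ii)] If there are two right ends, marking a minimum point does the same.
\item[(iii)] If there are a left end $a$ and a right end $b$ with $x(a)\ge x(b)$,
marking a maximum point gives one good arc and one arc of type (ii).
\end{itemize}
So at most two more marks on each arc suffice, and the total is at most $8h$.

Cut $\Om$ at the marked tips. Each resulting piece corresponds to a good arc
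with trees attached, or to a tree attached at one mark. It consists of
trapezoids glued along vertical sides in the pattern of a tree, so it is a
disc. Its ports are as claimed, and since they lie on different cuts, it is a
simple polygon. \done

If a piece $Q$ lacks an entrance or an exit, we give it an {\em artificial} one,
namely a closed segment in $\partial Q\cap\partial\Om$ disjoint from its other port.
We order the pieces by the abscissae of their entrances, putting those with
artificial entrances first. Crossing a cut from left to right then always
leads to a later piece.

By the piecewise linear Schoenflies theorem \cite{Moise}, each piece is the
image of an orientation-preserving piecewise linear homeomorphism
\[
\Gamma:[0,1]^2\to\overline Q,\qquad (t,s)\mapsto(x,y),
\]
that takes $t=0$ to the entrance and $t=1$ to the exit. The sides $s=0$ and
$s=1$ are mapped into $\partial\Om$. Along a genuine port $y$ increases with $s$.
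We regard $t$ as a function on $Q$.

\subsection{An identity from parallel transport}

Let $\HH$ have the orthonormal basis $e_0,e_1,\dots$, and let $S$ be the weighted shift
\[
Se_0=\sqrt2\,e_1,\qquad Se_k=e_{k+1}\quad(k\ge1).
\]
Define $E:\cz^2\to\HH$ by $E(c_0,c_1)=\sqrt2\,c_0e_0+c_1e_1$, and let
$J=\operatorname{diag}(1,-1)$. Then $[S^*,S]=EJE^*$ and $\tr JE^*E=1$. The operators
\[
X=\tfrac i2(S-S^*),\qquad Y=\tfrac12(S+S^*)
\]
are self-adjoint. The covariant derivatives $D_x=\partial_x+iX$ and
$D_y=\partial_y+iY$ therefore define a unitary parallel transport, with curvature
\begin{equation}\label{curv}
[D_x,D_y]=\tfrac i2EJE^* .
\end{equation}

The operator $Y$ is the Jacobi matrix of the Chebyshev polynomials of the first
kind. We may thus identify $\HH$ with $L^2(-1,1)\subset L^2(\rz)$ in such a way
that $Y$ is multiplication by $\eta$ and $e_0$ is the function
\[
\sigma(\eta)=\pi^{-1/2}(1-\eta^2)^{-1/4}\quad(|\eta|<1),\qquad
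\sigma(\eta)=0\quad(|\eta|\ge1).
\]

We work with flux fields rather than with displacements. To
$p=(p_1,p_2)\in C_c^\infty(\Om;\cz^2)$ we attach the $\HH$-valued form
$\alpha=(p_1\,dy-p_2\,dx)\,e_0$. Since $Xe_0=ie_1/\sqrt2$ and $Ye_0=e_1/\sqrt2$,
\begin{equation}\label{dalpha}
D_x\alpha_y-D_y\alpha_x=Eb,\qquad b=\tfrac1{\sqrt2}\,(\dv p,\ ip_2-p_1).
\end{equation}
For a vertical segment $I$, put
\begin{align*}
F(I)&=\int_Ie^{iyY}e_0\,p_1\,dy,\\
B(I)&=\iint_{y'<y}\left\langle e^{iy'Y}e_0\,p_1(y'),\,e^{iyY}e_0\,p_1(y)\right\rangle dy'\,dy,
\end{align*}
where both variables range over $I$ and $p_1$ is restricted to $I$. For a piece
$Q$ we write $F_{in},B_{in}$ and $F_{out},B_{out}$ for these quantities on its
two ports. They are defined to be zero on an artificial port.

\begin{lemma}\label{piece}
For each piece $Q$ there are unitary operators $U_Q$ and $Z_w$, $w\in Q$, with
$Z_w$ continuous in $w$, and a bounded linear map $p\mapsto\phi$ from
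$L^2(Q;\cz^2)$ to $L^2(Q;\HH)$, with the following property. Put
\begin{equation}\label{f}
f=b-\tfrac i2JE^*\phi,\qquad v_w=Z_w^*E,\qquad
q(\tau)=F_{in}+\int_{t(w)<\tau}v_wf(w)\,dw .
\end{equation}
Then, for $p\in C_c^\infty(\Om;\cz^2)$, we have $F_{out}=U_Q\,q(1)$ and
\begin{multline}\label{piece-id}
\int_Q\left\langle f(w),\,Jf(w)+\tfrac i2v_w^*q(t(w))\right\rangle dw\\
=\frac12\int_Q\left(|\dv p|^2-|p|^2\right)+\frac i2\left(B_{out}-B_{in}\right).
\end{multline}
\end{lemma}

\pf Pull everything back by $\Gamma$, and let $\jmath>0$ be its Jacobian.
Define $\phi$ and $\chi$ by
\[
D_s\phi=D_s\chi=\alpha_s,\qquad \phi(t,0)=0,\qquad\chi(t,1)=0 .
\]
As transport is unitary and $\Gamma$ is bi-Lipschitz, $p\mapsto\phi$ is bounded
in $L^2$. Both $\phi$ and $\chi$ are continuous and piecewise smooth.

Put $\beta=D_t\phi-\alpha_t$, so that $D\phi-\alpha=\beta\,dt$. The tangential
component of $D\phi-\alpha$ is the same on the two sides of any edge of the
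triangulation. Hence $\beta$ is continuous in $s$ for all but finitely many $t$.
Since $\alpha$ vanishes near $s=0$ and $s=1$, we have $\beta(t,0)=0$ and
$\beta(t,1)=D_t\phi(t,1)$. By \eqref{curv} and \eqref{dalpha},
\begin{equation}\label{beta}
D_s\beta=D_t\alpha_s-D_s\alpha_t-[D_t,D_s]\phi=\jmath\,Ef .
\end{equation}

Let $y_0$ and $y_1$ be the ordinates of $\Gamma(0,1)$ and $\Gamma(1,1)$. For
$w=\Gamma(t,s)$, let $Z_w$ be $e^{-iy_0Y}$, followed by parallel transport from
$(0,1)$ to $(t,1)$, followed by parallel transport from $(t,1)$ to $(t,s)$.
Solving $D_s\phi=\alpha_s$ on the two ports gives
\[
\phi(0,1)=e^{-iy_0Y}F_{in},\qquad\phi(1,1)=e^{-iy_1Y}F_{out}.
\]
By \eqref{beta},
\[
\frac d{dt}\,Z_{\Gamma(t,1)}^*\phi(t,1)=Z_{\Gamma(t,1)}^*\beta(t,1)
=\int_0^1vf\,\jmath\,ds .
\]
Thus $Z_{\Gamma(t,1)}^*\phi(t,1)=q(t)$. This proves $F_{out}=U_Qq(1)$ with
$U_Q=e^{iy_1Y}Z_{\Gamma(1,1)}$.

Since $\phi-\chi$ is parallel in $s$, it equals $Z_wq(t)$. Consequently
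$Jf+\frac i2v^*q=Jb-\frac i2E^*\chi$, and the integrand on the left of
\eqref{piece-id}, multiplied by $\jmath$, is
\[
\jmath\langle b,Jb\rangle+\tfrac i2\,\jmath\langle\phi,Eb\rangle
-\tfrac i2\langle D_s\beta,\chi\rangle .
\]
Integration by parts in $s$ replaces the last term by
$\frac i2\langle\beta,\alpha_s\rangle$. Next, Stokes' theorem for the Lipschitz
form $\langle\phi,\alpha\rangle$ on $Q$ gives
\[
B_{out}-B_{in}=\iint\Big(\jmath\langle\phi,Eb\rangle+\langle\beta,\alpha_s\rangle
-2i\im\langle\alpha_s,\alpha_t\rangle\Big)\,ds\,dt .
\]
The left side of \eqref{piece-id} therefore equals
\[
\iint\Big(\jmath\langle b,Jb\rangle-\im\langle\alpha_s,\alpha_t\rangle\Big)ds\,dt
+\frac i2(B_{out}-B_{in}).
\]
To finish, note that $\im\langle\alpha_s,\alpha_t\rangle=-\jmath\im(\bar p_1p_2)$ and
\[
\langle b,Jb\rangle=\tfrac12|\dv p|^2-\tfrac12|p|^2-\im(\bar p_1p_2).
\]
\done

\subsection{One operator from many pieces}\label{glue}

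At a cut $I=I_1\cup I_2$, write $F_k=F(I_k)$. The definitions give
\begin{equation}\label{add}
F(I)=F_1+F_2,\qquad B(I)-B(I_1)-B(I_2)=\langle F_1,F_2\rangle .
\end{equation}
The map $(F_1,F_2)\mapsto F_1+F_2$ is not a contraction, and $F_1+F_2$ does not
determine its summands. We therefore approximate the passage across the cut.

Let $y_*$ be the ordinate of the tip. Let $P$ be the orthogonal projection of
$L^2(\rz)$ onto the Fourier transforms $\int_{y<y_*}e^{iy\eta}u(y)\,dy$, let
$\Pi$ be the projection onto $\HH$, and let $A=\Pi P|_\HH$. Since $0\le A\le1$,
the mutually adjoint maps
\begin{equation}\label{rule}
F\mapsto\big(AF,(1-A)F\big),\qquad (F_1,F_2)\mapsto AF_1+(1-A)F_2
\end{equation}
are contractions. We use the first if $I$ is an exit and the second if $I$ is an
entrance. Their accuracy is measured by
\[
\xi_1=(1-P)F_1,\qquad\xi_2=PF_2 .
\]
Indeed,
\begin{align}
(F_1,F_2)-\big(AF(I),(1-A)F(I)\big)&=\big(\Pi(\xi_1-\xi_2),\,\Pi(\xi_2-\xi_1)\big),\label{e1}\\
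F(I)-AF_1-(1-A)F_2&=\Pi(\xi_1+\xi_2),\label{e2}\\
\langle F_1,F_2\rangle&=\langle\xi_1,F_2\rangle+\langle F_1,\xi_2\rangle .\label{e3}
\end{align}

Define $\TT$ on $\bigoplus_Q\HH$ as follows. Apply $U_Q$ to the component
indexed by $Q$, and place the result on the exit of $Q$. Then pass from exits to
entrances by \eqref{rule}. Vectors on artificial exits are discarded, and
artificial entrances receive zero. By Lemma \ref{cuts}, $\TT$ is a strictly block
triangular contraction with $\TT^{n+1}=0$.

Let $\mathfrak H=L^2(\Om;\cz^2)=\mathfrak H_+\oplus\mathfrak H_-$, split
according to the two components. For $f\in\mathfrak H$ and $w\in Q$, set
\[
(\MM f)_Q=\int_Qv_wf(w)\,dw,\qquad
(K_0f)(w)=\int_{w'\in Q,\ t(w')<t(w)}v_w^*v_{w'}f(w')\,dw' .
\]
Our operator is
\[
T=J+\tfrac i2K,\qquad K=K_0+\MM^*\TT(1-\TT)^{-1}\MM .
\]

\begin{lemma}\label{K}
The operator $K$ is Hilbert--Schmidt, $JK$ is quasinilpotent, $K+K^*$ is
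nonnegative and trace class, and $\tr J(K+K^*)=|\Om|$.
\end{lemma}

\pf The kernel of $K$ is bounded, say by $\kappa$. It vanishes unless $w'$
precedes $w$, where points are ordered first by their pieces and then by $t$.
Hence the kernel of $(JK)^l$ is bounded by $\kappa^l|\Om|^{l-1}/(l-1)!$, which
proves the first two claims.

The operator $\MM$ is Hilbert--Schmidt and $K_0+K_0^*=\MM^*\MM$, so $K+K^*$ is
trace class. Since $K-K_0$ has zero diagonal blocks,
\[
\tr J(K+K^*)=\int_\Om\tr(Jv_w^*v_w)\,dw=|\Om|\tr JE^*E=|\Om| .
\]
Finally, let $m=\MM f$ and $\zeta=\TT(1-\TT)^{-1}m$. Then $\zeta=\TT(\zeta+m)$, and
\[
2\re\langle f,Kf\rangle=\|\zeta+m\|^2-\|\zeta\|^2\ge0 .
\]
\done

Let $\XX$ be the completion of $C_c^\infty(\Om;\cz^2)$ in the norm
$\|p\|_\XX^2=\|p\|^2+\|\dv p\|^2$. By \eqref{f}, $p\mapsto f$ is bounded from $\XX$
to $\mathfrak H$. The integral of $p_1$ over a genuine port against any smooth
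weight is also continuous on $\XX$. To see this, extend the weight to the
adjacent piece so that it vanishes near the other port, and use the divergence theorem.

Let $a=(F_{in})_Q$ be the vector of all entrance values, and put
\[
m=\MM f=(U_Q^*F_{out}-F_{in})_Q,\qquad d=a-\TT(a+m).
\]
The components of $d$ are given by \eqref{e1} and \eqref{e2}, or are zero. Also,
$a-\TT(1-\TT)^{-1}m=(1-\TT)^{-1}d$. Summing \eqref{piece-id} over the pieces and
using \eqref{add}, we obtain
\begin{equation}\label{master}
\langle f,Tf\rangle=\tfrac12\left(\|\dv p\|^2-\|p\|^2\right)+\mathcal E(p),
\end{equation}
where
\begin{equation}\label{error}
\mathcal E(p)=\frac i2\sum_{\rm cuts}\pm\langle F_1,F_2\rangle
-\frac i2\left\langle m,(1-\TT)^{-1}d\right\rangle .
\end{equation}
Every term is continuous on $\XX$, so \eqref{master} holds for all $p\in\XX$.
If $h=0$, then $\mathcal E=0$.

\subsection{Small errors from rational approximation}

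The next lemma is a variant of Newman's root-exponential approximation \cite{Newman}.

\begin{lemma}\label{rational}
For each integer $\ell\ge1$ there is a rational function $r$ of degree at most
$4\ell^2+1$, vanishing at infinity and without real poles, such that
\[
\|(\eta+2i)(\sigma-r)\|_{L^2(\rz)}\le C\,2^{-\ell/4}.
\]
\end{lemma}

\pf Let $\psi(\zeta)=\pi^{-1/2}(\zeta+2i)(1-\zeta^2)^{-1/4}$. For real
$\eta\ne\pm1$, Cauchy's formula on the square with vertices $\pm1,\pm i$ gives
\[
(\eta+2i)\sigma(\eta)=\frac1{2\pi i}\oint\frac{\psi(\zeta)}{\zeta-\eta}\,d\zeta .
\]
Parametrize each side by the distance $s\in(0,\sqrt2]$ from its real vertex. Then
\[
|\im\zeta|=s/\sqrt2,\qquad|\psi(\zeta)|\le Cs^{-1/4},\qquad
\|(\zeta-\cdot)^{-1}\|_{L^2}\le Cs^{-1/2}.
\]
Discarding $s<2^{-\ell}\sqrt2$ thus causes an $L^2$ error of at most $C2^{-\ell/4}$.

Divide the rest of each side into $\ell$ segments of the form $s_0\le s\le2s_0$.
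If $\zeta_0$ is the midpoint of such a segment, then
$|\zeta-\zeta_0|\le\frac12|\zeta_0-\eta|$ on it, for all real $\eta$. Replace
$(\zeta-\eta)^{-1}$ by the first $\ell$ terms of its expansion in powers of
$\zeta-\zeta_0$. The remainder is at most $2^{-\ell}|\zeta-\eta|^{-1}$, so this
adds an error of at most $C2^{-\ell}$. The result is a rational function with at
most $4\ell$ poles, each of order at most $\ell$. Divide it by $\eta+2i$. \done

\begin{lemma}\label{small}
For each $\ell\ge1$ there is a closed subspace $\XX_0\subset\XX$, of codimension
at most $n(4\ell^2+5)$, on which the quadratic form $\mathcal E$ is represented
by an operator of trace norm at most $Cn^2\,2^{-\ell/4}|\Om|$.
\end{lemma}

\pf At each cut we impose conditions of the form $\int_{I_k}\omega(y)p_1\,dy=0$
with $\omega$ smooth. There are finitely many, and they are continuous on $\XX$.
Smooth compactly supported fields are therefore dense in the resulting subspace
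$\XX_0$, and it suffices to estimate for those.

First impose $\omega=1$ and $\omega=y$ on both $I_1$ and $I_2$. Let $\Psi$ be a
function from $I_k$ into a Hilbert space, with $\|\Psi\|,\|\Psi'\|\le\kappa$.
Subtract the affine function that agrees with $\Psi$ at the ends of $I_k$, and
extend the difference by zero to a Lipschitz function $\tilde\Psi(y)$ on $\rz$.
If $x_*$ is the abscissa of the cut, the divergence theorem gives
\[
\int_{I_k}\Psi\,p_1\,dy=\int_{\Om\cap\{x<x_*\}}
\left(\tilde\Psi\,\dv p+\tilde\Psi'\,p_2\right)dx\,dy .
\]
Since $\|\tilde\Psi\|,\|\tilde\Psi'\|\le2\kappa$, it follows that
\begin{equation}\label{HS}
\Big\|\,p\mapsto\int_{I_k}\Psi\,p_1\,dy\,\Big\|_{HS}\le\kappa\sqrt{8|\Om|}
\end{equation}
on $\XX_0$. The length of the cut plays no role. Taking $\Psi=e^{iyY}e_0$ shows
that $F_1$ and $F_2$ have Hilbert--Schmidt norms at most $\sqrt{8|\Om|}$.

Next take $r$ from Lemma \ref{rational}, and write
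$r(\eta)=\int e^{i\tau\eta}\check r(\tau)\,d\tau$. By partial fractions,
$\check r$ agrees on $\tau>0$ and on $\tau<0$ with members of two
translation-invariant spaces $\mathcal P_+$ and $\mathcal P_-$ of exponential
polynomials. Their dimensions add up to $\deg r$. Impose the conditions with
$\omega(-\,\cdot)\in\mathcal P_+$ on $I_1$, and those with
$\omega(-\,\cdot)\in\mathcal P_-$ on $I_2$. There are now at most $4\ell^2+5$
conditions at each cut.

The new conditions make $\check r*(p_11_{I_1})$ vanish on $y>y_*$. Hence
\[
\xi_1=\int_{I_1}(1-P)\left[(\sigma-r)e^{iy\eta}\right]p_1\,dy ,
\]
and there is a similar formula for $\xi_2$. The weight here and its
$y$-derivative have norms at most $C2^{-\ell/4}$. By \eqref{HS}, $\xi_1$ and
$\xi_2$ have Hilbert--Schmidt norms at most $C2^{-\ell/4}\sqrt{|\Om|}$.

Summing over the cuts, and using \eqref{e1} and \eqref{e2}, gives
\[
\|m\|_{HS}\le C\sqrt{n|\Om|},\qquad\|d\|_{HS}\le C2^{-\ell/4}\sqrt{n|\Om|}.
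\]
Moreover, $\|(1-\TT)^{-1}\|\le n+1$. By \eqref{e3}, each term of \eqref{error}
pairs two Hilbert--Schmidt operators, one of which is small. The trace norm of a
product is at most the product of the Hilbert--Schmidt norms, and the bound follows. \done

\section{Lower Bounds for Counting Functions and Riesz Means}\label{bounds}

\par\noindent\textbf{Proof of Theorem \ref{main}.}
We first reduce to polygons. A bounded Lipschitz domain is the limit of
polygonal domains with vertices on its boundary, the same number of holes, and
uniform Lipschitz constants. Under such convergence the area and each Neumann
eigenvalue converge \cite[\S2.3]{Henrot}. If \eqref{main1} holds for these
polygons at every $z'<z$, it follows for the limit domain at $z$. After a
rotation, the vertices of a polygon have distinct abscissae.

Fix $z>0$ and $0<\delta\le1$. Dilate $\Om$ so that $z=1+\delta$. This leaves
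$N=N(z)$ and $W=W(z)$ unchanged, and
\[
|\Om|=\frac{4\pi W}{1+\delta}.
\]
Let $H=\nabla^*\nabla$ be the Neumann Laplacian, and let $\Theta$ be its spectral
projection for $[1+\delta,\infty)$. The domain of $\nabla^*$ is $\XX$. Hence the
operator $G=-\nabla H^{-1}\Theta$, with the inverse taken on the range of
$\Theta$, maps $L^2(\Om)$ into $\XX$, and $\dv Gg=\Theta g$. As an operator into
$L^2(\Om;\cz^2)$ it is compact. If $g=\Theta g$ and $p=Gg$, then
$\|p\|^2\le\|g\|^2/(1+\delta)$, and so
\begin{equation}\label{gap}
\tfrac12\left(\|\dv p\|^2-\|p\|^2\right)\ge\frac\delta6\,\|p\|_\XX^2 .
\end{equation}

Let $\Lambda g$ be the first component of the function $f$ attached to $p=Gg$ by
\eqref{f}. The map $p\mapsto\phi$ is bounded in $L^2$, and $1-\Theta$ has rank
$N$. Thus $\sqrt2\,\Lambda$ is the identity plus a compact operator, and has
Fredholm index zero. For every finite-dimensional
$\mathfrak E_+\subset\mathfrak H_+$, the space $\Lambda^{-1}(\mathfrak E_+)$ therefore has
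finite dimension at least $\dim\mathfrak E_+$.

Choose $\ell$ so that the trace norm in Lemma \ref{small} is at most $\delta/12$.
Let $V$ consist of the functions $f$ attached to $p=Gg$, where
\[
\Lambda g\in\mathfrak E_+,\qquad g=\Theta g,\qquad Gg\in\XX_0 .
\]
For these, \eqref{master} and \eqref{gap} give
\[
\re\langle f,Tf\rangle\ge\frac\delta{12}\,\|p\|_\XX^2,\qquad
\im\langle f,Tf\rangle=\im\mathcal E(p).
\]
The first relation shows that $g\mapsto f$ is injective, so
\[
\dim V\ge\dim\mathfrak E_+-N-n(4\ell^2+5).
\]
Applying \eqref{arctan} in the inner product of $\XX$ gives $\Phi(T_V)\le1$.
Lemmas \ref{count} and \ref{K} now yield
\begin{equation}\label{final}
\frac W{1+\delta}=\frac{|\Om|}{4\pi}\le N+n(4\ell^2+5)+\frac1\pi .
\end{equation}

If $h=0$, then $n=0$ and $\Phi(T_V)=0$. The last two terms of \eqref{final} are
then absent, and $\delta\to0$ gives $N\ge W$. If $h\ge1$, we may assume $h\le W$,
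since \eqref{main1} is otherwise trivial. Take $\delta=1/(1+W)$. Because
$n\le8h\le8W$, the requirement on $\ell$ is met with $\ell\le C\log(2+W)$.
Since $W/(1+\delta)\ge W-1$, \eqref{final} proves \eqref{main1}.

For \eqref{main2}, take $z=\mu_j$. Then $N(z)\le j$, while $W\le2j$ by
\eqref{kroger0}. \done

One consequence is the asymptotic solution of the extremal problem for $\mu_j$,
even when the connectivity is allowed to grow almost linearly.

\begin{corollary}\label{extremal}
Let $M_j(h)$ be the supremum of $\mu_j|\Om|$ over bounded planar Lipschitz
domains with at most $h$ holes. If $h_j=o(j/\log^2j)$, then $M_j(h_j)\sim4\pi j$.
Moreover, a domain with $\mu_j|\Om|\ge4\pi j(1+\varepsilon)$ has at least
$c\,\varepsilon j/\log^2(2+j)$ holes.
\end{corollary}

\pf The upper bound for $M_j$ and the last statement follow from \eqref{main2}.
The lower bound for $M_j$ is Weyl's law for a square. \done

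We turn to Riesz means. Write
\[
\DD(z)=R_1(z)-L^{cl}_{1,2}|\Om|z^2=\int_0^z\big(N(t)-W(t)\big)\,dt .
\]
We need an averaged lower bound for $\DD$. Improvements of Kr\"oger's inequality
go back at least to \cite{HS}, and our starting identity is the one exploited in
\cite{FLP}. The form below is only a tool here, and has a short proof.

\begin{lemma}\label{surplus}
If $z|\Om|\ge1$, then $\DD(z)+\DD(z/4)\ge c\,z\sqrt{z|\Om|}$.
\end{lemma}

\pf Let $\hat u_j$ be the unitary Fourier transforms of an orthonormal basis of
eigenfunctions, extended by zero. Expanding a plane wave in this basis gives
\[
\sum_j|\hat u_j(\xi)|^2=\frac{|\Om|}{4\pi^2},\qquad
\sum_j\mu_j|\hat u_j(\xi)|^2=\frac{|\xi|^2|\Om|}{4\pi^2}.
\]
Consequently
\begin{equation}\label{deficit}
\DD(z)=\sum_j(z-\mu_j)_+\int_{|\xi|^2>z}|\hat u_j|^2
+\sum_j(\mu_j-z)_+\int_{|\xi|^2<z}|\hat u_j|^2 .
\end{equation}

By scaling, assume $z=1$. Let $P_>$ and $P_<$ be the Fourier projections onto
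$|\xi|>1$ and $|\xi|<\frac12$. Let $P_0$ project onto the eigenfunctions with
$\mu_j<\frac12$. By \eqref{deficit},
\[
\|P_>P_0\|_{HS}^2\le2\DD(1),\qquad\|(1_\Om-P_0)P_<\|_{HS}^2\le4\DD(\tfrac14).
\]
Therefore
\[
8\big(\DD(1)+\DD(\tfrac14)\big)\ge\|P_>1_\Om P_<\|_{HS}^2
\ge c\int_{|\xi|>2}|\widehat{1_\Om}|^2\ge c\,\|1_\Om-g\|^2 .
\]
Here $g$ is obtained from $1_\Om$ by a fixed smooth, radial, compactly supported
Fourier multiplier with values in $[0,1]$, equal to $1$ on $|\xi|\le2$. Note that
$g$ is real and $|\nabla g|\le C$.

If $|\{g\ge\frac34\}|<\frac12|\Om|$, then
$\|1_\Om-g\|^2\ge|\Om|/32\ge\sqrt{|\Om|}/32$. Otherwise, the coarea formula and
the isoperimetric inequality give
\[
16\,\|1_\Om-g\|^2\ge\left|\{\tfrac14<g<\tfrac34\}\right|
\ge c\int_{1/4}^{3/4}\operatorname{Per}\{g>t\}\,dt\ge c\sqrt{|\Om|}.
\]
\done

\par\noindent\textbf{Proof of Theorem \ref{riesz-thm}.}
Let $L=Ch\log^2(2+W(z))$. By Theorem \ref{main}, the function
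$\varphi(t)=N(t)-W(t)+L$ is nonnegative on $(0,z]$. Both $\DD(z)$ and $\DD(z/4)$
are thus at most $\int_0^z\varphi$. By Lemma \ref{surplus},
$\int_0^z\varphi\ge cz\sqrt W$. Since $(z-t)^{\rho-1}\ge z^{\rho-1}$ for
$\rho\le1$, formula \eqref{riesz} gives
\begin{align*}
R_\rho(z)-L^{cl}_{\rho,2}|\Om|z^{\rho+1}
&=\rho\int_0^z(z-t)^{\rho-1}\varphi(t)\,dt-Lz^\rho\\
&\ge z^\rho\big(c\rho\sqrt W-L\big).
\end{align*}
The right side is nonnegative in the stated range of $W$. \done

\section{Remarks on the Work of Tang and Wang and a Conjecture}\label{remarks}

In \cite{TW} the derivatives of a solution of the Helmholtz equation are
transported around the boundary by a connection built from the unilateral shift.
The Weyl term arises as the integral of the trace of its curvature, and
eigenvalues are detected by the phases of the monodromy. Baur \cite{Baur}
developed this into an exact formula for the Weyl remainder of a rectifiable
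Jordan domain. The weighted shift in \eqref{curv} is the natural counterpart of
that connection for the Neumann condition, and we claim no priority for it or
for the case $h=0$. Lemma \ref{count} is in the tradition of the trace formulas
for Volterra operators in \cite{GK}, and Lemma \ref{small} uses Kronecker's
observation that a rational symbol gives a Hankel operator of finite rank.

What we add is a way to get past holes. We never transport around a boundary
curve. The variational identity \eqref{piece-id} holds on each piece separately,
and the contractions \eqref{rule} join the pieces while keeping both the
Volterra property and the exact trace. The price is paid only at the $O(h)$
tips, and is independent of the lengths of the cuts.

That price is the degree of a rational function. One logarithm counts the dyadic
scales near the singularities $\eta=\pm1$ of $\sigma$, which correspond to waves
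travelling almost parallel to a cut. The other counts the terms needed on each
scale. We expect that neither is necessary.

\begin{conjecture}
There is an absolute constant $C$ such that $\mu_j|\Om|\le4\pi(j+Ch)$ for every
bounded planar Lipschitz domain with $h$ holes and every $j\ge1$.
\end{conjecture}

P\'olya's conjecture is the assertion that $C=0$ is admissible. Our argument
charges for every hole and takes no credit for the additional eigenvalues that
its boundary should produce. Recovering that contribution appears to be the
next step.

\end{document}
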